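\documentclass[a4paper,11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remarkth}[theorem]{Remark}
\newenvironment{remark}{\begin{remarkth}\upshape}{\hfill$\diamond$\end{remarkth}}

\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\nh}{\mathrm{nh}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\vOm}{\boldsymbol{\Omega}}
\newcommand{\vom}{\boldsymbol{\omega}}

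\title{The Liouville form and nonholonomic momentum map reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Balseiro and Machado Tereza \cite{BT} on nonholonomic systems with a maximal family of horizontal gauge momenta. The theorem states that the reduced levels of the nonholonomic momentum bundle map are almost symplectic manifolds that carry the reduced dynamics, that they are the leaves of a gauge transformed bracket, and that each of them is a cotangent bundle with a magnetic term. We split the Liouville 1-form into three terms and differentiate it once. This yields a normal form, valid on all levels simultaneously, and the theorem follows from it by linear algebra.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{S:Intro}

This paper concerns the reduction of a nonholonomic system on the level sets of its conserved momenta. Its purpose is to show that the reduction theorem of \cite{BT}, together with the description of the reduced spaces given there, follows from one identity between 1-forms.

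The Hamiltonian model is cotangent bundle reduction, see e.g.\ \cite{MMOPR}. If an abelian Lie group $G$ acts freely and properly on $Q$, the reduced momentum levels of $T^*Q$ are the symplectic leaves of $T^*Q/G$, and a principal connection identifies each of them with $T^*(Q/G)$, endowed with the canonical form plus a magnetic term.

A nonholonomic system with constraint distribution $D\subset TQ$ is described by a bivector field $\pi_\nh$ on a subbundle $\M\subset T^*Q$. Its characteristic distribution $\C$ is not integrable unless $D$ is. Suppose that a Lie group $G$, not necessarily abelian, acts by symmetries, and that the tangent spaces $V$ to its orbits satisfy $TQ=D+V$. Only the directions $S=D\cap V$ are compatible with the constraints, and their momenta need not be conserved. As in \cite{BY,BT}, we assume that $S$ has an invariant frame $Y_1,\dots,Y_k$ whose momenta $J_1,\dots,J_k$ are conserved. These functions are the components of the nonholonomic momentum bundle map $J_\nh$ of \cite{BKMM}. Following earlier work of Garc\'ia-Naranjo and Montaldi \cite{GNM}, Balseiro and Yapu \cite{BY} constructed from these data a 2-form $B=B_1+\B$, which transforms $\pi_\nh$ into a bivector field $\pi_B$ with the same dynamics. Balseiro and Machado Tereza \cite[Theorems 3.17, 4.6 and 4.8]{BT} then proved the following.
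\begin{enumerate}
\item[$(a)$] Pulling $\pi_B$ back to a level $J_\nh^{-1}(\mu)$ and pushing it forward to $J_\nh^{-1}(\mu)/G$ produces a nondegenerate 2-form $\omega_\mu^B$.
\item[$(b)$] These quotients give the leaves of the reduction of $\pi_B$, and on each of them the reduced dynamics is Hamiltonian for $\omega_\mu^B$.
\item[$(c)$] Each quotient is isomorphic to $(T^*(Q/G),\omega_\can+\hat\B_\mu)$, with $\hat\B_\mu$ semi-basic. Thus the foliation is of \emph{Chaplygin type}.
\end{enumerate}
The precise statement is Theorem~\ref{T:Main} below. We prove it under the same hypotheses and for the same 2-form $B$.

The idea is to construct the diffeomorphism in $(c)$ first. Write $TQ=H\oplus S\oplus W$, with $D=H\oplus S$ and $V=S\oplus W$. Restricting covectors to $H$ defines a map $\varphi:\M\to T^*(Q/G)$, and the Liouville form of $\M$ splits as
\begin{equation}\label{Eq:IntroTheta}
\Theta_\M=\varphi^*\Theta_\can+J_i\,\Y^i+\langle J,\mathcal A_W\rangle ,
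\end{equation}
with one term for each summand of $TQ$. In the differential of \eqref{Eq:IntroTheta}, the terms in which $d$ falls on $\Y^i$ or $\mathcal A_W$ add up, on $\C$, to the form $B_1$. Hence
\begin{equation}\label{Eq:IntroNF}
(\Omega_\M+B_1)|_\C=(\varphi^*\omega_\can+\Y^i\wedge dJ_i)|_\C .
\end{equation}
On a level set the last term vanishes, and what is left is the pullback of the canonical form. Contracting \eqref{Eq:IntroNF} with the generators of $S$ gives the momentum map condition, and a second contraction leads to the compatibility of $B$ with the dynamics.

Our argument relates to the literature as follows.
\begin{itemize}
\item To our knowledge, the only earlier proof in this generality is that of \cite{BT}, which extends the case of Chaplygin systems with an extra symmetry treated in \cite{BGTZ}. It uses a general reduction theorem for almost Dirac structures, based on clean intersection criteria, and computations in moving frames for the momentum condition and for the closedness of the form reduced from $\Omega_\M+B_1$. It identifies the zero level by means of Koiller's theorem \cite{Koiller}, and the other levels by a shift. The compatibility of $B$ with the dynamics is quoted from \cite{BY}. We prove this last fact in a few lines, and \eqref{Eq:IntroNF} replaces the other steps. We also allow any invariant splitting in $(c)$, where \cite{BT} uses the orthogonal one.

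\item Decomposing the Liouville form with a connection is a classical device. It underlies minimal coupling \cite{Weinstein}, cotangent bundle reduction \cite{MMOPR}, and the almost symplectic description of Chaplygin systems \cite{Koiller,EKMR}. An expression of \eqref{Eq:IntroNF} in a local frame appears in the proof of \cite[Prop.~3.9]{BT}, and is used again in \cite[Prop.~3.12]{BT}. What we add is to read its horizontal part as a pullback by one map $\varphi$, defined on all of $\M$, and to derive the whole theorem from this.

\item The skew-symmetry in Lemma~\ref{L:Skew} is a form of the momentum equation of \cite{BKMM}, see also \cite{BSan}. It is the property behind the 3-form of \cite{GNM}. Here it is obtained from \eqref{Eq:IntroNF}.
\end{itemize}
None of these works is needed as an input to the proofs. The paper \cite{BT} also has separate results on abstract Dirac structures and on first integrals that are not gauge momenta, which we do not discuss.

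Sections~\ref{S:Dirac} and~\ref{S:NH} set up the objects that appear in the statement. The normal form is derived in Section~\ref{S:NF} and the theorem in Section~\ref{S:Reduction}. Section~\ref{S:Example} illustrates the method on the Chaplygin ball. Repeated indices are summed.

\section{Almost Dirac structures}\label{S:Dirac}

We need only the following notions, for which \cite{Bursztyn} is a general reference. A constant rank distribution $F$ and a 2-form $\omega$ on a manifold $P$ define the \emph{regular almost Dirac structure}
$$
L(F,\omega):=\{(X,\alpha)\in TP\oplus T^*P\ :\ X\in F,\ \ \alpha|_F=-\ii_X\omega|_F\}.
$$
With this sign convention, we call $L(TP,\omega)$ the \emph{graph} of $\omega$. If $\omega|_F$ is nondegenerate, then $L(F,\omega)=\{(\pi^\sharp\alpha,\alpha)\}$ for a unique bivector field $\pi$, whose characteristic distribution $\pi^\sharp(T^*P)$ is $F$. The \emph{backward} and \emph{forward images} under a smooth map $f$ are defined pointwise by
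$$
f^*L:=\{(X,f^*\alpha):(Tf(X),\alpha)\in L\},\qquad
f_*L:=\{(Tf(X),\alpha):(X,f^*\alpha)\in L\}.
$$

\begin{lemma}\label{L:Dirac}
Let $F$ and $\omega$ be as above.
\begin{enumerate}
\item[$(i)$] If $\iota:N\to P$ is a submanifold transverse to $F$, then $\iota^*L(F,\omega)=L(F\cap TN,\iota^*\omega)$.
\item[$(ii)$] Let $f:P\to P'$ satisfy $Tf(F_x)=T_{f(x)}P'$ for all $x$, and suppose that $\omega|_F=f^*\omega'|_F$ for a 2-form $\omega'$ on $P'$. Then, at every point, $f_*L(F,\omega)$ is the graph of $\omega'$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ By transversality $F\cap TN$ has constant rank. For $X\in F\cap TN$, a linear form $\alpha$ on $TN$ and the linear form $-\ii_X\omega$ on $F$ have a common extension to $TP$ exactly when they agree on $F\cap TN$.

$(ii)$ For $X\in F$, the pair $(X,f^*\alpha)$ lies in $L(F,\omega)$ exactly when $\alpha+\ii_{Tf(X)}\omega'$ vanishes on $Tf(F)=TP'$. Moreover, $Tf(X)$ is an arbitrary vector.
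\end{proof}

\section{Nonholonomic systems}\label{S:NH}

\subsection{The nonholonomic bracket}\label{Ss:Bracket}

A nonholonomic system on $Q$ is given by a kinetic energy metric $\kappa$, a potential $U$ and a subbundle $D\subset TQ$. Let $\M:=\kappa^\flat(D)\subset T^*Q$, with projection $\tau:\M\to Q$, and let $\C:=(T\tau)^{-1}(D)$. Restriction of covectors identifies $\M$ with $D^*$. Throughout the paper,
$$
m\in\M,\qquad q=\tau(m),\qquad m=\kappa^\flat(v)\ \text{ with }v\in D_q,
$$
and the projections of vectors $X,X'\in T_m\M$ are denoted by $u=T\tau(X)$ and $u'=T\tau(X')$. The Liouville form, the canonical 2-form and the Hamiltonian restrict to $\M$ as
$$
\Theta_\M(X)=\langle m,u\rangle,\qquad \Omega_\M=-d\Theta_\M,\qquad H_\M(m)=\tfrac12\kappa(v,v)+U(q).
$$
A form on $\M$ is \emph{semi-basic} if it annihilates $\ker T\tau$. We recall a standard fact \cite{BS,BGN}.

\begin{lemma}\label{L:Nondeg}
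If $\beta$ is a semi-basic 2-form, then $(\Omega_\M+\beta)|_\C$ is nondegenerate. In particular, when $D=TQ$, the canonical form plus a semi-basic form is nondegenerate.
\end{lemma}

\begin{proof}
For $n\in\M_q$, let $n^\uparrow\in\C_m$ be the velocity of $t\mapsto m+tn$. Then
\begin{equation}\label{Eq:Lift}
(\Omega_\M+\beta)(X,n^\uparrow)=\langle n,u\rangle .
\end{equation}
If $X\in\C_m$ is in the kernel, then $u=0$, because $u\in D_q$ and $\M_q\cong D_q^*$. So $X=n^\uparrow$ for some $n$. By \eqref{Eq:Lift} again, $n$ annihilates $D_q$, and therefore $n=0$.
\end{proof}

The \emph{nonholonomic bracket} \cite{vdSM} is the bivector field $\pi_\nh$ defined by $L(\C,\Omega_\M)$. Its \emph{gauge transformation} by a semi-basic 2-form $\beta$ is the one defined by $L(\C,\Omega_\M+\beta)$, see \cite{SW,BGN}. The dynamics is the section $X_\nh$ of $\C$ such that
$$
\ii_{X_\nh}\Omega_\M|_\C=dH_\M|_\C .
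$$
Since $dH_\M(n^\uparrow)=\langle n,v\rangle$, equation \eqref{Eq:Lift} gives $T\tau(X_\nh(m))=v$.

\subsection{Symmetries and the nonholonomic momentum bundle map}\label{Ss:Sym}

Let a Lie group $G$ act freely and properly on $Q$, preserving $\kappa$, $U$ and $D$. Denote by $V\subset TQ$ and $\V\subset T\M$ the tangent spaces to the orbits, and by $\rho_Q:Q\to Q/G$ and $\rho:\M\to\M/G$ the orbit projections. The function $H_\M$ and the vector field $X_\nh$ descend to $H_\red$ and $X_\red$ on $\M/G$.

\medskip
\noindent{\bf Dimension assumption.} $TQ=D+V$, or equivalently $T\M=\C+\V$.
\medskip

Let $S:=D\cap V$ and $k:=\operatorname{rank}S$, and let $\g_S\to Q$ be the bundle with fibers $\{\eta\in\g:\eta_Q(q)\in S_q\}$. The canonical momentum map $J:\M\to\g^*$ is given by $\langle J(m),\eta\rangle=\langle m,\eta_Q(q)\rangle$. The \emph{nonholonomic momentum bundle map} $J_\nh:\M\to\g_S^*$ sends $m$ to the restriction of $J(m)$ to $\g_S|_q$. It is $Ad^*$-equivariant, because $J$ is equivariant and $\g_S$ is invariant. A \emph{horizontal gauge momentum} \cite{BGM} is a first integral of $X_\nh$ of the form $\langle J_\nh,\xi\rangle$, with $\xi\in\Gamma(\g_S)$.

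\medskip
\noindent{\bf Conserved quantity assumption.} There are $k$ horizontal gauge momenta $J_i=\langle J_\nh,\xi_i\rangle$ that are $G$-invariant and functionally independent, i.e., have pointwise independent differentials.
\medskip

Both assumptions are in force from now on. The generators of $\xi_i$ are the vector fields
$$
Y_i(q):=(\xi_i(q))_Q(q)\in S_q,\qquad \Y_i(m):=(\xi_i(q))_\M(m)\in\C_m\cap\V_m ,
$$
so that $T\tau(\Y_i)=Y_i$ and $J_i(m)=\langle m,Y_i\rangle$. At a point of the zero section, $dJ_i$ vanishes along the zero section and equals $Y_i$ along the fiber. Hence $Y_1,\dots,Y_k$ is a frame of $S$. It is invariant, since the $J_i$ are invariant and $\M\cong D^*$. Thus $\{\xi_i\}$ is an $Ad$-invariant frame of $\g_S$. If $\{\mu^i\}$ is the dual frame and $\mu=c_i\mu^i$ with $c\in\R^k$, then
$$
J_\nh^{-1}(\mu):=\{m:J_\nh(m)=\mu(q)\}=\mathbf J^{-1}(c),\qquad\text{where }\ \mathbf J:=(J_1,\dots,J_k).
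$$

\subsection{The gauge transformations}\label{Ss:Gauge}

Fix any $G$-invariant splitting
\begin{equation}\label{Eq:Split}
TQ=H\oplus S\oplus W,\qquad D=H\oplus S,\qquad V=S\oplus W,
\end{equation}
for instance $H=D\cap S^\perp$ and $W=V\cap S^\perp$. Write $u=u_H+u_S+u_W$ and $u_D=u_H+u_S$. Define 1-forms $Y^i$ and a $\g$-valued 1-form $A_W$ on $Q$ by
$$
u_S=Y^i(u)\,Y_i,\qquad u_W=(A_W(u))_Q ,
$$
and set $\Y^i:=\tau^*Y^i$ and $\mathcal A_W:=\tau^*A_W$. We collect their differentials in a $\g$-valued 2-form $\sigma$ and a tensor $\Sigma$ on $Q$:
$$
\sigma(u,u'):=dA_W(u_D,u'_D)+dY^i(u_D,u'_D)\,\xi_i,\qquad
\Sigma(u,u',z):=\kappa\big(\sigma(u,u')_Q,\,z\big).
$$
The tensor $\Sigma$ is skew in its first two arguments. It is $G$-invariant, because the $Y^i$ are invariant and $A_W$ and the $\xi_i$ are equivariant. The 2-forms of \cite{BY,BT} are $B:=B_1+\B$, where
\begin{align}
B_1(X,X')&:=\Sigma(u,u',v)=\langle J(m),\sigma(u,u')\rangle,\label{Eq:B1}\\
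\B(X,X')&:=-\Sigma(u_H,u'_H,v)+\tfrac12\big[\Sigma(v_S,u_H,u'_H)-\Sigma(v_S,u'_H,u_H)\big].\label{Eq:Bcal}
\end{align}

\begin{remark}
In \cite[Sec.~3.3]{BT} these forms are written as
$$
B_1=\langle J,\mathcal K_{\mathcal W}\rangle+J_i\,d^\C\Y^i,\qquad
\B=-\langle J,\mathcal K_\V\rangle-\tfrac12\big(\kappa_\g\wedge\ii_{P_\V(X_\nh)}[\mathcal K_{\mathcal W}+d^\C\Y^i\otimes\xi_i]\big)_{\mathcal H}.
$$
The two notations agree term by term. The expression in square brackets is $\tau^*\sigma$. The form $\mathcal K_\V$ is the pullback of the curvature of the connection $A_W+Y^i\otimes\xi_i$, and this curvature is $\sigma(u_H,u'_H)$. Finally, $\langle\kappa_\g(X),\eta\rangle=\kappa(u,\eta_Q)$, the vertical part $P_\V(X_\nh)$ projects to $v_S$, and the subscript $\mathcal H$ means evaluation on horizontal parts.
\end{remark}

The forms $B_1$ and $B$ are semi-basic and invariant. Let $\pi_1$ and $\pi_B$ be the corresponding gauge transformations of $\pi_\nh$. They descend to bivector fields $\pi^1_\red$ and $\pi^B_\red$ on $\M/G$, with $(\pi^B_\red)^\sharp\alpha=T\rho(\pi_B^\sharp\rho^*\alpha)$ and likewise for $\pi^1_\red$. The form $\B$ is invariant and depends on $X$ only through $u_H$. So it annihilates $\V$, and $\B=\rho^*\bar\B$ for a 2-form $\bar\B$ on $\M/G$.

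\section{A normal form on the constraint distribution}\label{S:NF}

\subsection{The splitting of the Liouville form}

Since $T\rho_Q$ maps $H_q$ isomorphically onto $T_{\rho_Q(q)}(Q/G)$, we may define a $G$-invariant bundle map $\varphi:\M\to T^*(Q/G)$, covering $\rho_Q$, by
$$
\langle\varphi(m),T\rho_Q(h)\rangle:=\langle m,h\rangle,\qquad h\in H_q .
$$
The invariant map $(\varphi,\mathbf J)$ sends each fiber $\M_q\cong H_q^*\oplus S_q^*$ isomorphically onto $T^*_{\rho_Q(q)}(Q/G)\times\R^k$. It therefore induces an isomorphism of vector bundles over $Q/G$,
\begin{equation}\label{Eq:Phi}
\Phi:\M/G\longrightarrow T^*(Q/G)\times\R^k .
\end{equation}
Let $\Theta_\can$ be the Liouville form of $T^*(Q/G)$ and $\omega_\can=-d\Theta_\can$.

\begin{proposition}\label{P:NF}
On the distribution $\C$,
\begin{equation}\label{Eq:NF}
(\Omega_\M+B_1)|_\C=(\varphi^*\omega_\can+\Y^i\wedge dJ_i)|_\C .
\end{equation}
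\end{proposition}

\begin{proof}
We have $\varphi^*\Theta_\can(X)=\langle\varphi(m),T\rho_Q(u)\rangle=\langle m,u_H\rangle$. So the equality $\langle m,u\rangle=\langle m,u_H\rangle+\langle m,u_S\rangle+\langle m,u_W\rangle$ reads
$$
\Theta_\M=\varphi^*\Theta_\can+J_i\,\Y^i+\langle J,\mathcal A_W\rangle .
$$
Applying $-d$, we get
$$
\Omega_\M=\varphi^*\omega_\can+\Y^i\wedge dJ_i-\langle dJ\wedge\mathcal A_W\rangle-\big(J_i\,d\Y^i+\langle J,d\mathcal A_W\rangle\big).
$$
On $\C$ the form $\mathcal A_W$ vanishes, and the sum in parentheses is $B_1$ by \eqref{Eq:B1}.
\end{proof}

The vector field $\Y_i$ is tangent to the orbits, so $T\varphi$, $dJ_j$, $dH_\M$ and $\B$ annihilate it. Also $\Y^j(\Y_i)=\delta^j_i$. Contracting \eqref{Eq:NF} with $\Y_i$ gives the \emph{momentum condition}
\begin{equation}\label{Eq:Mom}
\ii_{\Y_i}(\Omega_\M+B)|_\C=\ii_{\Y_i}(\Omega_\M+B_1)|_\C=dJ_i|_\C .
\end{equation}

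\subsection{The dynamical condition}

The conservation of the $J_i$ has not been used so far. It enters through the next lemma.

\begin{lemma}\label{L:Skew}
For every $s\in S$, the bilinear form $\Sigma(s,\cdot,\cdot)$ is skew on $D$.
\end{lemma}

\begin{proof}
Evaluate \eqref{Eq:Mom} on $X_\nh$. Since $\Omega_\M(X_\nh,\Y_i)=dH_\M(\Y_i)=0$, we obtain
\begin{equation}\label{Eq:MomEq}
X_\nh(J_i)=B_1(\Y_i,X_\nh)=\Sigma(Y_i,v,v).
\end{equation}
The left-hand side is zero, $v\in D$ is arbitrary, and the $Y_i$ span $S$.
\end{proof}

In particular, \eqref{Eq:Bcal} simplifies to
\begin{equation}\label{Eq:Bshort}
\B(X,X')=\Sigma(v_S,u_H,u'_H)-\Sigma(u_H,u'_H,v).
\end{equation}

\begin{proposition}\label{P:Dyn}
We have $\ii_{X_\nh}B=0$. Consequently, $\pi_B^\sharp(dH_\M)=-X_\nh$.
\end{proposition}

\begin{proof}
In $B_1(X_\nh,X)=\Sigma(v,u,v)$ we may replace $u$ by $u_H$. Indeed, $u_W$ does not contribute by the definition of $\sigma$, and $\Sigma(v,u_S,v)=-\Sigma(u_S,v,v)=0$ by Lemma~\ref{L:Skew}. Adding \eqref{Eq:Bshort} and using $v=v_H+v_S$, we find
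\begin{align*}
B(X_\nh,X)&=\Sigma(v,u_H,v)-\Sigma(v_H,u_H,v)+\Sigma(v_S,v_H,u_H)\\
&=\Sigma(v_S,u_H,v)+\Sigma(v_S,v,u_H),
\end{align*}
where we also used $\Sigma(v_S,v_S,\cdot)=0$. The last sum vanishes by Lemma~\ref{L:Skew}.
\end{proof}

\section{Momentum map reduction and the Chaplygin-type foliation}\label{S:Reduction}

Fix $\mu=c_i\mu^i$, with $c\in\R^k$. By \eqref{Eq:Phi}, the level $J_\nh^{-1}(\mu)=\mathbf J^{-1}(c)$ is a $G$-invariant submanifold of $\M$, and $\Phi$ maps its quotient onto $T^*(Q/G)\times\{c\}$. So $\varphi$ induces a diffeomorphism $\phi_\mu$ that makes the following diagram commute, where $\iota_\mu$ is the inclusion and $\rho_\mu$ is the orbit projection:
$$
\xymatrix@C=3.5em{
J_\nh^{-1}(\mu)\ar[r]^-{\iota_\mu}\ar[d]_{\rho_\mu} & \M\ar[d]^{\varphi}\\
J_\nh^{-1}(\mu)/G\ar[r]^-{\phi_\mu}_-{\cong} & T^*(Q/G).
}
$$
Set $\C_\mu:=\C\cap TJ_\nh^{-1}(\mu)$. Let $\bar\B_\mu$ be the pullback of $\bar\B$ to $J_\nh^{-1}(\mu)/G$, and define the \emph{magnetic term} $\hat\B_\mu$ on $T^*(Q/G)$ by $\phi_\mu^*\hat\B_\mu=\bar\B_\mu$. It is semi-basic over $Q/G$, because $\B$ depends on $X$ only through $u_H$, that is, through $T\rho_Q(u)$.

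\begin{theorem}[{\cite[Theorems 3.17, 4.6 and 4.8]{BT}}]\label{T:Main}
Let a nonholonomic system have a free and proper $G$-symmetry that satisfies the dimension and conserved quantity assumptions. For every invariant splitting \eqref{Eq:Split} and every $\mu=c_i\mu^i$ with $c\in\R^k$, the following hold.
\begin{enumerate}
\item[$(i)$] \emph{(Restriction)} The equivariant map $J_\nh$ is a momentum bundle map for $\pi_B$ in the frame $\{\xi_i\}$, meaning that $\pi_B^\sharp(dJ_i)=-\Y_i$ for all $i$. The backward image of $\pi_B$ under $\iota_\mu$ is the regular almost Dirac structure $L_\mu^B=L\big(\C_\mu,\iota_\mu^*(\Omega_\M+B)\big)$.

\item[$(ii)$] \emph{(Reduction)} The forward image of $L_\mu^B$ under $\rho_\mu$ is the graph of a nondegenerate 2-form $\omega_\mu^B$ on $J_\nh^{-1}(\mu)/G$, and
\begin{equation}\label{Eq:Pull}
\rho_\mu^*\omega_\mu^B|_{\C_\mu}=\iota_\mu^*(\Omega_\M+B)|_{\C_\mu}.
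\end{equation}

\item[$(iii)$] \emph{(Leaves)} The characteristic distribution of $\pi_\red^B$ is integrable. Its almost symplectic leaves are the connected components of the manifolds $(J_\nh^{-1}(\mu)/G,\omega_\mu^B)$.

\item[$(iv)$] \emph{(Dynamics)} The vector field $X_\red$ is tangent to $J_\nh^{-1}(\mu)/G$, and the restrictions $X_\red^\mu$ and $H_\red^\mu$ of $X_\red$ and $H_\red$ satisfy $\ii_{X_\red^\mu}\omega_\mu^B=dH_\red^\mu$.

\item[$(v)$] \emph{(Identification)} Items $(i)$--$(iii)$ also hold for $\pi_1$, with $B_1$ in place of $B$. The resulting reduced form $\omega_\mu^1$ is symplectic, and
\begin{equation}\label{Eq:Ident}
\omega_\mu^1=\phi_\mu^*\omega_\can,\qquad
\omega_\mu^B=\omega_\mu^1+\bar\B_\mu=\phi_\mu^*(\omega_\can+\hat\B_\mu).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
We take \eqref{Eq:Ident} as the definition of $\omega_\mu^1$ and $\omega_\mu^B$, and show that these are the reduced forms. The first is symplectic, and the second is nondegenerate by Lemma~\ref{L:Nondeg} applied to $T^*(Q/G)$.

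The dimension assumption gives $T\rho(\C)=T(\M/G)$. Since $J_\nh^{-1}(\mu)$ is the preimage under $\rho$ of the submanifold $J_\nh^{-1}(\mu)/G$, it follows that $J_\nh^{-1}(\mu)$ is transverse to $\C$ and that
\begin{equation}\label{Eq:Onto}
T\rho_\mu(\C_\mu)=T\big(J_\nh^{-1}(\mu)/G\big).
\end{equation}

$(i)$ The first assertion is \eqref{Eq:Mom}, and the second is Lemma~\ref{L:Dirac}$(i)$.

$(ii)$ Add $\B$ to both sides of \eqref{Eq:NF} and restrict to $\C_\mu$, where $dJ_i=0$. Since $\varphi\circ\iota_\mu=\phi_\mu\circ\rho_\mu$ and $\iota_\mu^*\B=\rho_\mu^*\bar\B_\mu$, the result is \eqref{Eq:Pull}. By \eqref{Eq:Onto} and Lemma~\ref{L:Dirac}$(ii)$, the forward image of $L_\mu^B$ is the graph of $\omega_\mu^B$.

$(iii)$ Let $m\in J_\nh^{-1}(\mu)$ and $\alpha\in T^*_{\rho(m)}(\M/G)$, and put $X:=\pi_B^\sharp(\rho^*\alpha)\in\C_m$. By $(i)$ and the skew-symmetry of $\pi_B$, we have $dJ_i(X)=\rho^*\alpha(\Y_i)=0$. Hence $X\in\C_\mu$ and $(X,\iota_\mu^*\rho^*\alpha)\in L_\mu^B$. By $(ii)$, the vector $Z:=T\rho(X)=(\pi_\red^B)^\sharp\alpha$ is tangent to $J_\nh^{-1}(\mu)/G$ and satisfies
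\begin{equation}\label{Eq:Leaf}
\ii_Z\,\omega_\mu^B=-\alpha|_{T(J_\nh^{-1}(\mu)/G)} .
\end{equation}
As $\omega_\mu^B$ is nondegenerate and $\alpha$ is arbitrary, the image of $(\pi_\red^B)^\sharp$ is the whole tangent space of $J_\nh^{-1}(\mu)/G$, and the 2-form induced on it is $\omega_\mu^B$. By \eqref{Eq:Phi}, these submanifolds foliate $\M/G$.

$(iv)$ Proposition~\ref{P:Dyn} gives $X_\red=(\pi_\red^B)^\sharp(-dH_\red)$. Take $\alpha=-dH_\red$ in \eqref{Eq:Leaf}.

$(v)$ The proofs of $(i)$--$(iii)$ apply unchanged to $\pi_1$ and $\omega^1_\mu$ when $\B$ is replaced by $0$.
\end{proof}

Equation \eqref{Eq:Leaf} and its analog for $\pi^1_\red$ also describe the reduced brackets globally.

\begin{corollary}\label{C:Global}
The map $\Phi$ identifies $\pi_\red^1$ with the product of the canonical Poisson structure on $T^*(Q/G)$ and the zero structure on $\R^k$. The bivector field $\pi_\red^B$ has the same leaves, and its leafwise 2-forms are obtained by adding $\bar\B$.
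\end{corollary}

This includes the result of \cite{BY}, for free and proper actions, that $\pi^B_\red$ is a gauge transformation of a Poisson structure.

\begin{remark}
For $H=D\cap S^\perp$ and $W=V\cap S^\perp$, the map $\phi_\mu$ is the diffeomorphism of \cite[Sec.~4]{BT}. There, $m$ is first shifted to the point $m-c_iY^i$ of the zero level, and the result is then restricted to $H$. The shift does not change this restriction, because $Y^i|_H=0$. Hence $\hat\B_\mu$ is also the magnetic term of \cite{BT}.
\end{remark}

\section{Example: the Chaplygin ball}\label{S:Example}

Consider a balanced ball of mass $m_0$, radius $r$ and inertia tensor $\mathbb I$ that rolls on a horizontal plane. Here $Q=SO(3)\times\R^2$ has points $(g,x)$, the group is $G=SE(2)$, and $\gamma=g^{-1}e_3$ identifies $Q/G$ with $S^2$. Let $\vOm$ and $\vom=g\vOm$ be the body and space angular velocities. The kinetic energy is $\frac12\langle\mathbb I\vOm,\vOm\rangle+\frac12m_0|\dot x|^2$, and the constraint is $\dot x=r\,\vom\times e_3$.

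Write $X_a\in D$ for the vector with body angular velocity $a\in\R^3$. Then $S$ is spanned by $Y_1=X_\gamma$, whose momentum is $J_1=\langle\mathbb I\vOm,\gamma\rangle$. We take $H=\{X_a:a\perp\gamma\}$, which in general is not orthogonal to $S$, and we let $W$ consist of the translations. Viewing $\vom$ as the right Maurer--Cartan form, we have $Y^1=\langle\vom,e_3\rangle$, $A_W=dx-r\,\vom\times e_3$ and $d\vom(X_a,X_b)=g(a\times b)$. Therefore
$$
\Sigma(X_a,X_b,X_z)=\langle\gamma,a\times b\rangle\,\langle\mathbb I\gamma,z\rangle-m_0r^2\big\langle(a\times b)\times\gamma,\ z\times\gamma\big\rangle .
$$
In particular, $\Sigma(Y_1,X_b,X_z)=-m_0r^2\langle\gamma,b\times z\rangle$ is skew in $b$ and $z$, so $J_1$ is conserved by \eqref{Eq:MomEq}.

Now $v=X_{\vOm}$ and $v_S=\langle\gamma,\vOm\rangle Y_1$, while $X_a$ projects to $\gamma\times a\in T_\gamma S^2$. On the level $J_1=c$, formula \eqref{Eq:Bshort} gives
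$$
\hat\B_\mu=-\big(c+m_0r^2\langle\gamma,\vOm\rangle\big)\,\mathrm{vol},
$$
where $\mathrm{vol}$ is the pullback to $T^*S^2$ of the area form $(y,y')\mapsto\langle\gamma,y\times y'\rangle$. The angular velocity is determined by the point $(\gamma,p)\in T^*S^2$ through
$$
\mathbb I\vOm+m_0r^2\,\gamma\times(\vOm\times\gamma)=p\times\gamma+c\,\gamma .
$$
Up to an overall sign, this is the magnetic term displayed in \cite[Sec.~6.1]{BT}. The sign above can be checked in the case $m_0=0$, $\mathbb I=\mathrm{Id}$. There $\vOm$ is constant and $\dot\gamma=\gamma\times\vOm$, so the covariant acceleration of $\gamma$ is $-c\,\gamma\times\dot\gamma$, in agreement with Theorem~\ref{T:Main}$(iv)$.

\end{document}
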